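\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newenvironment{theorem}{\subsection{}{\textbf{Theorem.}}\em}{}
\newenvironment{proposition}{\subsection{}{\textbf{Proposition.}}\em}{}
\newenvironment{lemma}{\subsection{}{\textbf{Lemma.}}\em}{}
\newenvironment{corollary}{\subsection{}{\textbf{Corollary.}}\em}{}
\newenvironment{definition}{\subsection{}{\textbf{Definition.}}\em}{\smallskip}
\newenvironment{remark}{\subsection{}{\textbf{Remark.}}}{\smallskip}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pten}{\mathbin{\widehat{\otimes}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\bbR{\mathbb R}
\def\bbS{\mathbb S}
\def\bbE{\mathbb E}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Pointwise amenable algebras]{Abelian, pointwise amenable Banach algebras need not be amenable}
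\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach algebra is pointwise amenable if each continuous derivation into a dual bimodule agrees, at any prescribed element, with some inner derivation. We construct a separable, unital, abelian, semisimple Banach algebra which is pointwise amenable but not amenable. In fact, each of its derivations into a dual bimodule is inner on every finitely generated subalgebra. The obstruction to amenability comes from the Borsuk--Ulam Theorem. In the opposite direction, we prove that every pointwise amenable $C^*$-algebra is nuclear, and that every abelian, pointwise amenable operator algebra is similar to a $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{}
Let $\cA$ be a complex Banach algebra and let $X$ be a Banach $\cA$-bimodule. The dual space $X^*$, with the transposed actions, is called a \textbf{dual bimodule}. By a \textbf{derivation} we always mean a bounded linear map $D:\cA\to X^*$ with $D(ab)=aD(b)+D(a)b$. It is \textbf{inner} if it has the form $a\mapsto a\xi-\xi a$ for some $\xi\in X^*$. Following B.E.~Johnson~\cite{Joh1}, we call $\cA$ \textbf{amenable} when all derivations into dual bimodules are inner.

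The projective tensor product $\cA\pten\cA$ is a bimodule under $a(b\otimes c)=ab\otimes c$ and $(b\otimes c)a=b\otimes ca$. We write $\pi(b\otimes c)=bc$. Johnson~\cite{Joh2} proved that $\cA$ is amenable if and only if it has a \textbf{bounded approximate diagonal}: a bounded net $(\tau_i)$ in $\cA\pten\cA$ such that $a\tau_i-\tau_ia\to0$ and $\pi(\tau_i)a\to a$ for all $a\in\cA$.

For two classes of algebras of Hilbert space operators, amenability has a well-known description.

\begin{theorem}\label{CH} \emph{\textbf{[A.~Connes, U.~Haagerup]}}~\cite{Con78, Haa}
A $C^*$-algebra is amenable if and only if it is nuclear.
\end{theorem}

\begin{theorem}\label{MP} \emph{\textbf{[L.W.~Marcoux, A.I.~Popov]}}~\cite{MP}
A closed, abelian subalgebra of $\cB(H)$ is amenable if and only if it is similar to a $C^*$-algebra.
\end{theorem}

\subsection{}
The definition of amenability asks for one vector $\xi$ which serves for all elements of the algebra. H.G.~Dales, F.~Ghahramani and R.J.~Loy proposed allowing $\xi$ to depend on the element. Their notion appears in the memoir~\cite{DL}.

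\begin{definition}
A Banach algebra $\cA$ is \textbf{pointwise amenable at} $a\in\cA$ if, for every derivation $D$ from $\cA$ into a dual bimodule $X^*$, there is $\xi\in X^*$ with $D(a)=a\xi-\xi a$. It is \textbf{pointwise amenable} if this holds at every $a\in\cA$.
\end{definition}

The first of the following questions is Problem~5 of~\cite{DL}. The second is recorded as open by J.F.~Feinstein and M.J.~Heath in their 2007 survey~\cite{FH}.

\begin{quote}
\textbf{Question A.} Must a pointwise amenable Banach algebra be amenable?

\smallskip
\noindent\textbf{Question B.} Must an abelian, pointwise amenable Banach algebra be amenable?
\end{quote}

In the preprint~\cite{BM}, S.~Behnamian and A.~Mahmoodi announce a negative answer to Question~A. We have not checked their example and make no use of it, and we claim no priority for Question~A as such. The announced statement does not assert that the algebra is abelian or semisimple, and it concerns one element at a time. We know of no earlier answer to Question~B.

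\subsection{}
We answer Question~B, and with it Question~A, in a strong form. Theorem~\ref{Main} says that
\begin{quotation}
there is a separable, unital, abelian, semisimple Banach algebra which is not amenable, although each derivation from it into a dual bimodule is inner on every finitely generated subalgebra.
\end{quotation}
We then show that no such behaviour occurs in the settings of Theorems~\ref{CH} and~\ref{MP}. In both of them, amenability may be replaced by pointwise amenability (Theorems~\ref{Abelian} and~\ref{Cstar}). For a $C^*$-algebra it even suffices to assume pointwise amenability at the points of a non-meagre set.

The example is built from a sequence of extensions, each of which supplies an almost commuting tensor for one function. Schemes of this kind go back to B.J.~Cole~\cite{Col}, and C.J.~Read~\cite{Rea} used one to produce a radical amenable algebra. The main difficulty is to show that the limit is \emph{not} amenable. We start from a sphere of large dimension, and prove that a tensor of small norm cannot separate all antipodal pairs, no matter how many extensions it uses.

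Our use of Baire's Theorem in the abelian case follows the treatment of approximate units by Liu, van Rooij and Wang~\cite{LRW}. Theorem~\ref{Abelian} uses the invariant graphs of~\cite{MP} and an argument of M.V.~\v Se\u\i nberg~\cite{Sei}. One step of Theorem~\ref{Cstar} adapts a technique from J.~Shen's work on generators of finite factors~\cite{She}.

\section{The main result.}

\subsection{}\label{defd}
We begin by translating the problem into a statement about tensors. Let $\cB$ be a unital Banach algebra and let $F\subseteq\cB$ be finite. Denote by $d_\cB(F)\in[1,\infty]$ the infimum of the constants $C$ for which there is a sequence $(\tau_m)$ in $\cB\pten\cB$ with
\[
\norm{\tau_m}\le C,\qquad \pi(\tau_m)=1,\qquad a\tau_m-\tau_ma\to0\quad(a\in F).
\]
We write $d_\cB(a)$ for $d_\cB(\{a\})$. The following facts will be used freely.
\begin{enumerate}
\item[(i)] If $F'$ lies in the closed unital subalgebra generated by $F$, then $d_\cB(F')\le d_\cB(F)$.
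\item[(ii)] For each $C$, the set $\{a: d_\cB(a)\le C\}$ is closed.
\item[(iii)] A bounded unital homomorphism $\theta$ increases $d$ by a factor of at most $\norm\theta^2$.
\item[(iv)] If $\cB$ is abelian, then $d_\cB(F\cup F')\le d_\cB(F)\,d_\cB(F')$.
\item[(v)] $\cB$ is amenable if and only if $\sup_F d_\cB(F)<\infty$.
\end{enumerate}
The first three follow directly from the definition. For (iv), multiply the tensors in the abelian algebra $\cB\pten\cB$. Statement (v) is Johnson's criterion, since $\tau$ may be replaced by $\tau+(1-\pi(\tau))\otimes1$.

For any Banach algebra $\cA$, let $\cA^\sharp=\cA\oplus_1\mathbb C1$ be the result of adjoining a new identity. If $\cA$ already has an identity $e$ of norm one, then adding $(1-e)\otimes(1-e)$ to our tensors shows that $d_{\cA^\sharp}(F)\le d_\cA(F)+4$.

Parts (a) and (b) below are the pointwise form of Johnson's argument.

\begin{proposition}\label{basic}
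Let $\cA$ be a Banach algebra and write $d=d_{\cA^\sharp}$.
\begin{enumerate}
\item[(a)] If $F\subseteq\cA$ is finite and $d(F)<\infty$, then every derivation from $\cA$ into a dual bimodule agrees with an inner derivation on the closed subalgebra generated by $F$.
\item[(b)] If $\cA$ is pointwise amenable at $a$, then $d(a)<\infty$.
\item[(c)] If $\cA$ is abelian and pointwise amenable, then $\sup_{a\in\cA}d(a)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let the new identity act as the identity on the bimodule, and put $D(1)=0$. The bounded linear map $L(b\otimes c)=bD(c)$ satisfies
\[
aL(\tau)-L(\tau)a-\pi(\tau)D(a)=L(a\tau-\tau a).
\]
Hence a weak${}^*$ cluster point of $(L(\tau_m))$ implements $D$ on $F$. The set on which two derivations agree is a closed subalgebra.

(b) Let $K$ be the kernel of $\pi$ in $\cA^\sharp\pten\cA^\sharp$. Apply the hypothesis to the derivation $D(b)=b\otimes1-1\otimes b$, regarded as a map into $K^{**}$. By the theorems of Goldstine and Mazur, there is a bounded sequence $(k_m)$ in $K$ with $ak_m-k_ma\to D(a)$ in norm. Take $\tau_m=1\otimes1-k_m$.

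(c) By (b) and Baire's Theorem, $d\le C$ on a ball centred at some $a_0\in\cA$. For all small $a$ we get $d(a)\le d(a_0)d(a_0+a)\le C^2$. Finally, $d(ta)=d(a)$ for $t\ne0$.
\end{proof}

\begin{remark}
Suppose that $\cA$ is abelian and pointwise amenable, and that each finite subset of $\cA$ can be approximated from within a singly generated subalgebra. Then (c) shows that $\cA$ is amenable. This applies, for instance, when the idempotents span a dense subspace. It suggests that a counterexample should contain families of functions which no single function can encode, such as the coordinates on a sphere.
\end{remark}

\subsection{}\label{fibres}
We next describe the fibres of our extensions. Let $\Gamma=\{-1,1\}^m$, regarded as a group, and let $(e_\omega)_{\omega\in\Gamma}$ be the standard basis of $\bbR^\Gamma$. For a positive integer $J$, put
\[
U=\Big\{u=(u_j)_{j=1}^{2J}\ :\ u_j\in\bbR^\Gamma,\ \norm{u_j}_1\le2,\ \sum_j\norm{u_j}_2^2=J\Big\}.
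\]
For each $j$ and each character $\chi$ of $\Gamma$, define
\[
h_{j,\chi}(u)=\frac1{20}\sum_{\omega\in\Gamma}\chi(\omega)u_j(\omega).
\]
These functions are real, and $|h_{j,\chi}|\le1/10$ on $U$. A \textbf{monomial} is a finite, possibly empty, product of them. A \textbf{test map} with values in real $\ell^1_N$ is a function on $U\times U$ of the form
\begin{equation}\label{test}
f(u,u')=\sum_{k=1}^\infty c_k\,w_k(u)\,w_k'(u'),\qquad c_k\in\ell^1_N,\quad \sum_k\norm{c_k}_1\le1,
\end{equation}
where the $w_k$ and $w_k'$ are monomials.

Given a positive integer $r$ and a function $\lambda:\Gamma\to\bbR$, we put $\eta=1/r$ and $I_i=[i\eta,(i+1)\eta]$ for $0\le i<r$. For $t\in[0,1]$ we put
\[
U_t=\{u\in U\ :\ u_j(\omega)=0\text{ for all }j\text{ whenever }|\lambda(\omega)-t|>2\eta\}.
\]
A point of $U_t$ determines $t$ to within $4\eta$. The next result says that test maps can nevertheless be prevented from detecting $t$. Here $\bbS^n$ is the unit sphere of $\bbR^{n+1}$.

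\begin{proposition}\label{block}
Let $n,N,r$ be positive integers and let $0<\delta<1$. There exist $\Gamma$, $J$, $\lambda$ and finitely supported probability measures $\kappa_0,\dots,\kappa_{r-1}$ on $U$, with $\supp\kappa_i\subseteq U_t$ for all $t\in I_i$, such that every test map $f$ with values in $\ell^1_N$ has the following properties.
\begin{enumerate}
\item[(a)] There are points $u_0,u_0'\in U$ and a continuous map $s:[0,1]\times\bbS^n\to U$, with $s(t,\alpha)\in U_t$, such that
\[
\norm{f(s(t,\alpha),s(t',-\alpha))-f(u_0,u_0')}_1\le\delta\qquad\text{for all }t,t',\alpha.
\]
\item[(b)] Put $g(u)=f(u,u)$. Then $\norm{\int g\,d\kappa_i-\int g\,d\kappa_0}_1\le\delta$ for all $i$. Moreover, for each linear functional $\ell$ on $\ell^1_N$ of norm at most one, there are points $v_i\in\supp\kappa_i$ with
\[
\norm{g(v_i)-g(v_0)}_1\le\delta\quad(0\le i<r),\qquad \int\ell\circ g\,d\kappa_0\le\ell(g(v_0))+\delta.
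\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta'=\delta^2/(3r)$. The $1$-Lipschitz functions bounded by $2$ on the unit ball of $\ell^1_N$ form a compact set in the uniform norm, so they can all be approximated to within $\delta'/3$ by finitely many polynomials. We may therefore fix $0<\varepsilon<\delta/4$ with the following property. If two probability measures on this ball have all their mixed moments within $2\varepsilon$ of each other, then their integrals of any such Lipschitz function differ by at most $\delta'$.

For large $m$ there are probability measures $\nu_{i,e}$ on $\Gamma$, indexed by $-1\le i\le r$ and $e\in\mathbb Z/2\mathbb Z$, which have pairwise disjoint supports and satisfy
\begin{equation}\label{bias}
\Big|\int\chi\,d\nu_{i,e}\Big|\le\varepsilon\qquad\text{for every character }\chi\ne1.
\end{equation}
To see this, start with product measures whose coordinate means are distinct numbers in $(0,\varepsilon/2)$. By the law of large numbers, when $m$ is large they give mass at least $1-\varepsilon/4$ to pairwise disjoint sets. Condition them on these sets. We fix such an $m$, and let $\lambda$ equal $i\eta$ on $\supp\nu_{i,e}$ and $0$ elsewhere.

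Let $\kappa_i$ be the distribution of $(e_{\omega_1},\dots,e_{\omega_J},0,\dots,0)$, where the $\omega_j$ are independent with distribution $\nu_{i,0}$. Its support lies in $U_t$ for $t\in I_i$.

\medskip\noindent
\emph{Claim 1}. Statement (b) holds for every $J$.

On points of the form $(e_{\omega_1},\dots,e_{\omega_J},0,\dots,0)$, a monomial is a multiple of a character of $\Gamma^J$ by a number in $[0,1]$. By~\eqref{bias}, its integrals against $\kappa_i$ and $\kappa_0$ differ by at most $2\varepsilon$. A product of coordinates of $g$ is a series of monomials whose coefficients have $\ell^1$-norm at most one. Thus the image measures $m_i=g_*\kappa_i$ have their mixed moments within $2\varepsilon$ of those of $m_0$. The choice of $\varepsilon$, applied to linear functionals, gives the first assertion.

Applying it to $\varphi_i(c)=\operatorname{dist}(c,\supp m_i)$ gives $\int\varphi_i\,dm_0\le\delta'$. Hence some $c\in\supp m_0$ satisfies
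\[
\ell(c)-\frac3\delta\sum_i\varphi_i(c)\ge\int\ell\,dm_0-\delta.
\]
Since $|\ell|\le1$ on the ball, this forces $\varphi_i(c)\le\delta$ for all $i$. Choose $v_0$ with $g(v_0)=c$, and choose $v_i$ so that $g(v_i)$ is a nearest point to $c$ in $\supp m_i$. This proves \emph{Claim~1}.

\medskip
The map $s$ in (a) will be chosen at random. Let $d_k$ be the total number of factors in the $k$th term of~\eqref{test}. Let $\beta_j$ be the sum of $\norm{c_k}_110^{-d_k}$ over those terms which contain a factor $h_{j,\chi}$ for some $\chi$. Then $\sum_j\beta_j\le1$, so we can select $J$ indices $j$ with $\beta_j\le1/J$. Call them \emph{active}, and put $s_j=0$ for the others.

Let $\phi(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\phi(t)=0$ otherwise, so that $\sum_{i\in\mathbb Z}\phi(t-i)^2=1$. Fix $\Lambda>0$ so large that $|\Lambda\langle\alpha,\xi\rangle|<1$ has probability at most $\varepsilon$ when $\alpha\in\bbS^n$ is fixed and $\xi$ is uniform on $\bbS^n$. For active $j$, for $l\in\mathbb Z$ and for $-1\le i\le r$, take independent random variables
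\[
\xi_j\text{ uniform on }\bbS^n,\qquad\theta_{jl}\text{ uniform on }[0,1),\qquad \omega_{jli}\text{ with distribution }\nu_{i,\,l\bmod2}.
\]
Define
\[
\rho_{jl}(t)=\sum_{i=-1}^r\phi(t/\eta-\theta_{jl}-i)\,e_{\omega_{jli}},\qquad
s_j(t,\alpha)=\sum_{l\in\mathbb Z}\phi(\Lambda\langle\alpha,\xi_j\rangle-l)\,\rho_{jl}(t).
\]
At any point, at most two consecutive values of $l$ contribute, and for each of them at most two consecutive values of $i$. The corresponding elements $\omega_{jli}$ are distinct, since they lie in the supports of different measures. Thus $\norm{s_j}_2=1$ and $\norm{s_j}_1\le2$. A contributing $i$ satisfies $|t-i\eta|<2\eta$, so $s(t,\alpha)\in U_t$. Put
\[
Y(t,t',\alpha)=f(s(t,\alpha),s(t',-\alpha)).
\]

\medskip\noindent
\emph{Claim 2}. There is $c\in\ell^1_N$ with $\norm{\bbE\,Y(t,t',\alpha)-c}_1\le\varepsilon$ for all $t,t',\alpha$.

For fixed $t$, the fractional part $\vartheta$ of $t/\eta-\theta_{jl}$ is uniformly distributed, and
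\[
\rho_{jl}(t)=\cos(\pi\vartheta/2)\,e_\omega+\sin(\pi\vartheta/2)\,e_{\omega'}.
\]
Given $\theta_{jl}$, the elements $\omega$ and $\omega'$ are independent and their distributions satisfy~\eqref{bias}. Define $\tilde s(\alpha)$ in the same way as $s(t,\alpha)$, but with the $\rho_{jl}(t)$ replaced by independent vectors of the displayed form in which $\vartheta,\omega,\omega'$ are independent and uniform. Formula~\eqref{test} makes sense for $\tilde s$. By rotation invariance, $c=\bbE f(\tilde s(\alpha),\tilde s(-\alpha))$ does not depend on $\alpha$.

Consider one product $w_kw_k'$, with $d=d_k$ factors. Outside an event of probability at most $d\varepsilon$, we have $|\Lambda\langle\alpha,\xi_j\rangle|\ge1$ for all the active $j$ occurring in it. For these $j$, the values of $l$ used at $\alpha$ and at $-\alpha$ are then different. Consequently each $\rho_{jl}$ is evaluated at only one of $t,t'$, and the fractional parts have the same joint distribution in the two models.

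Condition on the $\xi_j$ and on the fractional parts. The product expands as a linear combination of products of characters of independent elements of $\Gamma$. The coefficients are the same in both models, and have $\ell^1$-norm at most $10^{-d}$. By~\eqref{bias}, the conditional expectations differ by at most $10^{-d}\varepsilon$. Including the exceptional event, the expectations differ by at most $(1+2d)10^{-d}\varepsilon\le\varepsilon$. Summing over $k$ proves \emph{Claim~2}.

\medskip
Two terms of~\eqref{test} which have no active index in common are independent. Hence each coordinate of $Y(t,t',\alpha)$ has variance at most $\sum_{j\text{ active}}\beta_j^2\le1/J$, and so
\[
\bbE\,\norm{Y(t,t',\alpha)-\bbE\,Y(t,t',\alpha)}_1\le N/\sqrt J.
\]
The maps $s_j$ are Lipschitz into $\ell^1(\Gamma)$, with a constant depending only on $r$ and $\Lambda$. A product of $d$ factors $h_{j,\chi}$ is Lipschitz with constant $d\,10^{1-d}/20\le1$ for the maximum of the $\ell^1(\Gamma)$-distances. So the Lipschitz constant of $Y$ is bounded independently of $J$, of $f$ and of the random choices.

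It follows that there is a finite set $T\subseteq[0,1]^2\times\bbS^n$, also independent of these, such that each value of $Y$ is within $\delta/8$ of a value taken on $T$. We now fix $J$ with $|T|N/\sqrt J\le\delta/8$. For some outcome, $\norm{Y-\bbE Y}_1\le\delta/8$ throughout $T$. For this outcome all values of $Y$ lie within $\delta/2$ of $c$. Any one of them can serve as $f(u_0,u_0')$.
\end{proof}

\subsection{}\label{tower}
Fix an integer $n\ge10$. For $b=0,1,2,\dots$ we construct a compact metrizable space $\Omega_b$, a probability measure $\mu_b$ on it, and a finite indexed family $G_b$ of real continuous functions on $\Omega_b$, each bounded by $1/10$. We let $S_b$ be the free abelian monoid on $G_b$. Its elements, which we call words, are evaluated on $\Omega_b$ as products.

Let $\Omega_0=\bbS^n$, let $\mu_0$ be the uniform measure, and let $G_0$ consist of $\alpha_1/n,\dots,\alpha_{n+1}/n$, where the $\alpha_i$ are the coordinates.

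Suppose that stage $b$ has been constructed. Let $Q_b$ be the countable set of rational linear combinations of words of $S_b$ which take their values in $[0,1]$, and pick $x_b\in Q_b$. Put $\delta_b=10^{-b-2}/n$. Let $W_b\subseteq S_b$ be the finite set of words whose length $d$ satisfies $10^{-d}>\delta_b$. Apply Proposition~\ref{block} with
\[
N=|W_b|^2,\qquad r=\delta_b^{-2},\qquad\delta=\delta_b,
\]
and define
\[
\Omega_{b+1}=\{(P,u)\in\Omega_b\times U\ :\ u\in U_{x_b(P)}\}.
\]
This is a closed set, and it projects onto $\Omega_b$. We regard functions on $\Omega_b$ as functions on $\Omega_{b+1}$. The family $G_{b+1}$ consists of $G_b$, the functions $h_{j,\chi}$, and the functions
\[
z_{j,\chi}(P,u)=\frac1{20\,\delta_b}\sum_{\omega\in\Gamma}\chi(\omega)\big(x_b(P)-\lambda(\omega)\big)u_j(\omega).
\]
Since $\eta=\delta_b^2$, we have $|z_{j,\chi}|\le\delta_b$ on $\Omega_{b+1}$. The measure $\mu_{b+1}$ is the distribution of $(P,u)$, where $P$ has distribution $\mu_b$ and $u$ has conditional distribution $\kappa_i$, with $i$ the least index for which $x_b(P)\in I_i$.

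By the usual diagonal enumeration, we arrange that each element of $\bigcup_bQ_b$ is chosen as $x_b$ infinitely often.

Let $\Omega$ be the inverse limit of the spaces $\Omega_b$. It projects onto each of them. We write $\alpha(P)\in\bbS^n$ for the image of a point $P$ of $\Omega$ or of $\Omega_b$. Put $S=\bigcup_bS_b$, and let $\cA_n$ be the image of the complex convolution algebra $\ell^1(S)$ in $\cC(\Omega)$, with the quotient norm. This is a separable, unital Banach algebra of functions, in which every word has norm at most one.

\begin{proposition}\label{upper}
For every $a\in\cA_n$, we have $d_{\cA_n}(a)\le800^2$.
\end{proposition}

\begin{proof}
Use the notation of the step from $b$ to $b+1$, and put
\[
\tau=\frac{400}{J|\Gamma|}\sum_{j,\chi}h_{j,\chi}\otimes h_{j,\chi}.
\]
Then $\norm\tau\le800$, and Parseval's identity gives $\pi(\tau)=J^{-1}\sum_j\norm{u_j}_2^2=1$. Next,
\[
x_bh_{j,\chi}=\delta_bz_{j,\chi}+y_{j,\chi},\qquad\text{where }\ y_{j,\chi}=\frac1{20}\sum_\omega\chi(\omega)\lambda(\omega)u_j(\omega).
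\]
The coordinate functions $u_j(\omega)$ lie in the span of the $h_{j,\chi}$. By the orthogonality relations,
\[
\sum_\chi y_{j,\chi}\otimes h_{j,\chi}=\frac{|\Gamma|}{400}\sum_\omega\lambda(\omega)\,u_j(\omega)\otimes u_j(\omega)=\sum_\chi h_{j,\chi}\otimes y_{j,\chi}.
\]
Only the terms involving $z_{j,\chi}$ therefore survive in $x_b\tau-\tau x_b$, and so $\norm{x_b\tau-\tau x_b}\le1600\,\delta_b$.

It follows that $d_{\cA_n}(x)\le800$ for all $x\in\bigcup_bQ_b$. By an affine change the same is true of every rational combination of words, and by closedness it is true of the image of every real element of $\ell^1(S)$. Each $a\in\cA_n$ is of the form $x+ix'$ with $x,x'$ of this kind. Apply~\ref{defd}(i) and~(iv).
\end{proof}

\subsection{}
We turn to the lower bound. Let $V_b$ be the real space $\ell^1(S_b\times S_b)$, with its usual norm. For $\sigma\in V_b$ and $P,Q\in\Omega_b$, put
\[
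\sigma(P,Q)=\sum_{w,w'}\sigma_{w,w'}\,w(P)\,w'(Q),\qquad\Delta_b(\sigma)=\int\sigma(P,P)\,d\mu_b(P).
\]
Let $R_b=\{(P,Q)\in\Omega_b^2:\alpha(Q)=-\alpha(P)\}$ be the set of antipodal pairs.

For $\sigma\in V_{b+1}$ and $u,u'\in U$, define $\sigma[u,u']\in V_b$ by a substitution. Each new generator $h_{j,\chi}$ is replaced by the number $h_{j,\chi}(u)$ in the first word and by $h_{j,\chi}(u')$ in the second, and each new generator $z_{j,\chi}$ is replaced by $0$. The map $\sigma\mapsto\sigma[u,u']$ is linear and is the identity on $V_b$. It has norm at most $1/10$ on arrays supported outside $S_b\times S_b$. In particular, it is a contraction.

\begin{lemma}\label{subst}
Let $\sigma\in V_{b+1}$ with $\norm\sigma\le1$, and write $\delta=\delta_b$.
\begin{enumerate}
\item[(a)] There are $u_0,u_0'\in U$ and a continuous section $\mathbf s:\Omega_b\to\Omega_{b+1}$ of the projection such that
\[
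|\sigma(\mathbf sP,\mathbf sQ)-\sigma[u_0,u_0'](P,Q)|\le4\delta\qquad\text{for }(P,Q)\in R_b.
\]
\item[(b)] There are $v_0,\dots,v_{r-1}\in U$ such that $\Delta_{b+1}(\sigma)\le\Delta_b(\sigma[v_0,v_0])+5\delta$ and, whenever $x_b(P),x_b(Q)\in I_i$, the points $(P,v_i)$ and $(Q,v_i)$ belong to $\Omega_{b+1}$ and
\[
|\sigma((P,v_i),(Q,v_i))-\sigma[v_0,v_0](P,Q)|\le4\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(u,u')$ be the restriction of the array $\sigma[u,u']$ to $W_b\times W_b$. Then $f$ is a test map with values in $\ell^1(W_b\times W_b)\subseteq V_b$. Words containing some $z_{j,\chi}$, and words in $S_b\setminus W_b$, are bounded by $\delta$. Hence
\begin{align*}
|\sigma((P,u),(Q,u'))-\sigma[u,u'](P,Q)|&\le\delta&&\text{if }(P,u),(Q,u')\in\Omega_{b+1},\\
|\sigma[u,u'](P,Q)-f(u,u')(P,Q)|&\le\delta&&\text{for all }u,u'\in U.
\end{align*}
For $(P,u),(Q,u')\in\Omega_{b+1}$ and any $v,v'\in U$, these give
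\begin{equation}\label{compare}
|\sigma((P,u),(Q,u'))-\sigma[v,v'](P,Q)|\le3\delta+\norm{f(u,u')-f(v,v')}_1.
\end{equation}
Part (a) follows from Proposition~\ref{block}(a) on putting $\mathbf sP=(P,s(x_b(P),\alpha(P)))$.

For (b), apply Proposition~\ref{block}(b) with $\ell=\Delta_b$. The pointwise estimate follows from~\eqref{compare}. Also,
\[
\Delta_{b+1}(\sigma)\le\int\Delta_b(g(u))\,d\kappa_0(u)+3\delta\le\Delta_b(g(v_0))+4\delta\le\Delta_b(\sigma[v_0,v_0])+5\delta.
\]
In the first inequality, $2\delta$ comes from replacing $\sigma$ by $f$, and $\delta$ from replacing each $\kappa_i$ by $\kappa_0$.
\end{proof}

We can now prove the central estimate. We shall only apply it with $k=0$, but the induction requires all $k$. Removing an extension roughly triples the number of constraints on the part of $\sigma$ which uses that extension, and this is paid for by the reduction in the norm of that part.

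\begin{theorem}\label{key}
Let $b,k\ge0$, let $\sigma\in V_b$, and let $y:\Omega_b\to\bbR^k$ be continuous. Put
\[
M_b(\sigma,y)=\sup\{|\sigma(P,Q)|:(P,Q)\in R_b,\ y(P)=y(Q)\},
\]
with $\sup\varnothing=0$, and put $\gamma_b=(3-2^{-b})/n$. Then
\[
|\Delta_b(\sigma)|\le(k+1)\,\gamma_b\norm\sigma+3^bM_b(\sigma,y).
\]
\end{theorem}

\begin{proof}
Suppose that $b=0$. If $k>n$, then $(k+1)\gamma_0\ge1$ and there is nothing to prove. If $k\le n$, the Borsuk--Ulam Theorem provides $P\in\bbS^n$ with $y(P)=y(-P)$. All values of $\sigma$ lie within $\norm\sigma/n$ of its constant coefficient. Thus $|\Delta_0(\sigma)|\le2\norm\sigma/n+|\sigma(P,-P)|$, as required.

Assume the result at stage $b$, for all $k$. Let $\sigma\in V_{b+1}$ and $y:\Omega_{b+1}\to\bbR^k$ be given. We may suppose that $\norm\sigma=1$ and $\Delta_{b+1}(\sigma)\ge0$. Write $M=M_{b+1}(\sigma,y)$ and $\delta=\delta_b$. With the notation of Lemma~\ref{subst}, put
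\[
\sigma_0=\sigma[u_0,u_0'],\qquad\sigma_1=\sigma[v_0,v_0].
\]
If $\beta$ is the norm of the part of $\sigma$ supported outside $S_b\times S_b$, then
\[
\norm{\sigma_0}\le1-\tfrac9{10}\beta,\qquad\norm{\sigma_1-\sigma_0}\le\tfrac15\beta.
\]
Lemma~\ref{subst}(a) shows that $M_b(\sigma_0,y\circ\mathbf s)\le M+4\delta$.

For $e=0,1$, the closed sets $x_b^{-1}(I_i)$ with $i\equiv e\pmod2$ are pairwise disjoint. By Tietze's Theorem there is a continuous map $y_e:\Omega_b\to\bbR^k$ which equals $P\mapsto y(P,v_i)$ on each of them. Consider
\[
y'=(y\circ\mathbf s,\ y_0,\ y_1,\ x_b):\Omega_b\to\bbR^{3k+1}.
\]
Let $(P,Q)\in R_b$ with $y'(P)=y'(Q)$. Then $x_b(P)=x_b(Q)$ belongs to some $I_i$, and $y(P,v_i)=y(Q,v_i)$. By Lemma~\ref{subst}(b), $|\sigma_1(P,Q)|\le M+4\delta$. The same bound holds for $\sigma_0$, and so $M_b(\sigma_1-\sigma_0,y')\le2(M+4\delta)$.

Apply the induction hypothesis to $(\sigma_0,y\circ\mathbf s)$ and to $(\sigma_1-\sigma_0,y')$. We obtain
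\begin{align*}
\Delta_{b+1}(\sigma)&\le\Delta_b(\sigma_0)+\Delta_b(\sigma_1-\sigma_0)+5\delta\\
&\le\gamma_b\Big((k+1)(1-\tfrac9{10}\beta)+(3k+2)\tfrac15\beta\Big)+3^{b+1}(M+4\delta)+5\delta\\
&\le(k+1)\gamma_b+3^{b+1}M+17\cdot3^b\delta.
\end{align*}
Since $17\cdot3^b\delta_b\le2^{-b-1}/n=\gamma_{b+1}-\gamma_b$, the induction is complete.
\end{proof}

\begin{proposition}\label{lower}
We have $d_{\cA_n}(\{\alpha_1,\dots,\alpha_{n+1}\})\ge n/3$.
\end{proposition}

\begin{proof}
We first show that $\norm\sigma\ge n/3$ for any real $\sigma\in\ell^1(S\times S)$ such that, on $\Omega\times\Omega$,
\begin{equation}\label{sep}
\sigma(P,P)=1,\qquad\sigma(P,Q)=0\ \text{ whenever }\alpha(Q)=-\alpha(P).
\end{equation}
Let $\sigma^{(b)}$ be the restriction of $\sigma$ to $S_b\times S_b$, and put $t_b=\norm{\sigma-\sigma^{(b)}}$. Then $t_b\to0$.

Fix $c>b$. Since $\Omega$ projects onto $\Omega_c$, we have $|\sigma^{(c)}|\le t_c$ on $R_c$. Starting from $\sigma^{(c)}$, apply Lemma~\ref{subst}(a) successively at stages $c-1,\dots,b$. The substitutions are contractions which fix $V_b$, and the sections preserve antipodal pairs. We therefore arrive at $\rho\in V_b$ with $\norm\rho\le\norm\sigma$ and $\norm{\rho-\sigma^{(b)}}\le t_b$, and with
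\[
|\rho|\le t_c+4\norm\sigma\sum_{i\ge b}\delta_i\le t_c+5\delta_b\norm\sigma\qquad\text{on }R_b.
\]
Theorem~\ref{key}, with $k=0$, now gives
\[
1-2t_b\le\Delta_b(\rho)\le\frac3n\norm\sigma+3^b(t_c+5\delta_b\norm\sigma).
\]
Letting first $c$ and then $b$ tend to infinity, we find that $\norm\sigma\ge n/3$.

Now suppose that $(\tau_m)$ is a sequence as in~\ref{defd} for the set of coordinates, bounded by $C$. Put
\[
\psi=\tfrac14\sum_i(\alpha_i\otimes1-1\otimes\alpha_i)^2\in\cA_n\pten\cA_n.
\]
Then $\psi\tau_m\to0$ in norm. As a function, $\psi$ equals $0$ on the diagonal and $1$ on antipodal pairs, so $(1-\psi)\tau_m$ satisfies~\eqref{sep}. The natural map from $\ell^1(S\times S)$ onto $\cA_n\pten\cA_n$ is a metric quotient map. Lifting $(1-\psi)\tau_m$ and taking real parts, we conclude that $\norm{(1-\psi)\tau_m}\ge n/3$. Hence $C\ge n/3$.
\end{proof}

It remains to assemble the algebras $\cA_n$.

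\begin{theorem}\label{Main}
There is a separable, unital, abelian, semisimple Banach algebra $\cA$ with the following properties:
\begin{enumerate}
\item[(a)] $d_\cA(F)\le800^{2|F|}$ for every finite set $F\subseteq\cA$;
\item[(b)] every derivation from $\cA$ into a dual bimodule agrees with an inner derivation on any given finitely generated closed subalgebra, so that $\cA$ is pointwise amenable;
\item[(c)] $\cA$ is not amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cA$ consist of the sequences $a=(a_n)_{n\ge10}$, with $a_n\in\cA_n$, such that $\norm{a_n-t1}\to0$ for some scalar $t$. Give it the supremum norm. It is separable, unital and abelian. It is semisimple because each $\cA_n$ is an algebra of functions.

(a) By~\ref{defd}(ii) and~(iv), it suffices to show that $d_\cA(a)\le800^2$ when $a_n=t1$ for all $n>m$. Let $C>800^2$. For $10\le n\le m$, Proposition~\ref{upper} supplies $\tau_n\in\cA_n\pten\cA_n$ with $\norm{\tau_n}<C$, with $\pi(\tau_n)=1_{\cA_n}$, and with $\norm{a_n\tau_n-\tau_na_n}$ as small as we please. Put $e=1-\sum_{n\le m}1_{\cA_n}$ and $\tau_{m+1}=e\otimes e$. Then $\tau=\sum_{n\le m+1}\tau_n$ has $\pi(\tau)=1$, and $a\tau-\tau a$ is as small as we please.

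To estimate $\norm\tau$, write $\tau_n=C\,\bbE(b_n\otimes c_n)$, where $b_n,c_n$ are countably valued random elements of the unit ball of the corresponding summand. With independent random signs $\epsilon_n$,
\[
\tau=C\,\bbE\Big(\sum_n\epsilon_nb_n\Big)\otimes\Big(\sum_n\epsilon_nc_n\Big).
\]
Both sums lie in the unit ball of $\cA$, so $\norm\tau\le C$.

(b) This follows from (a) and Proposition~\ref{basic}(a).

(c) Each $\cA_n$ is the image of $\cA$ under a contractive unital homomorphism. By Proposition~\ref{lower}, $\sup_Fd_\cA(F)=\infty$.
\end{proof}

\section{Pointwise amenable operator algebras.}

\subsection{}\label{average}
On Hilbert space the situation is different. Let $\theta:\cA^\sharp\to\cB(K)$ be a contractive unital representation, and suppose that $d_{\cA^\sharp}(a)<C$. Each tensor $\tau_m=\sum_ib_i\otimes c_i$ as in~\ref{defd} defines a map $T\mapsto\sum_i\theta(b_i)T\theta(c_i)$ on $\cB(K)$. Let $E$ be a point-weak${}^*$ cluster point of these maps. Then $\norm E\le C$, $E(1)=1$, $E$ is a bimodule map over $\theta(\cA)'$, and every operator in its range commutes with $\theta(a)$.

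If $T$ is the orthogonal projection onto a closed $\theta(\cA)$-invariant subspace, then $E(T)$ maps into that subspace and fixes it pointwise. Thus each such subspace is the range of an idempotent of norm at most $C$ which commutes with the single operator $\theta(a)$. This is enough for the methods of~\cite{MP} and~\cite{Sei}.

\begin{theorem}\label{Abelian}
A closed, abelian subalgebra $\cA$ of $\cB(H)$ is pointwise amenable if and only if it is similar to a $C^*$-algebra.
\end{theorem}

\begin{proof}
By Theorem~\ref{MP}, we need only show that pointwise amenability implies amenability. By Proposition~\ref{basic}(c), there is $C$ with $d_{\cA^\sharp}(a)<C$ for all $a\in\cA^\sharp$.

Let $0\ne a\in\cA$ and $t>0$. The graph of $ta$ is invariant for the diagonal action of $\cA$ on $H\oplus H$. It is therefore the range of an idempotent
\[
\begin{pmatrix}X&Y\\ taX&taY\end{pmatrix}
\]
of norm at most $C$ which commutes with $a\oplus a$. Then $X+tYa=1$ and $aY=Ya$, so that $ta=taX+t^2Ya^2$. Hence $t\norm a\le C+Ct^2\norm{a^2}$. Taking $t=2C/\norm a$ gives
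\[
\norm a^2\le4C^2\norm{a^2}.
\]
By iteration, $\norm a$ is at most $4C^2$ times the spectral radius of $a$. So the Gelfand transform is an isomorphism of $\cA^\sharp$ onto a closed subalgebra $\cB$ of $\cC(\Sigma)$, where $\Sigma$ is the character space of $\cA^\sharp$.

Let $\nu$ be a measure on $\Sigma$ which annihilates $\cB$, and let $L$ be the closure of $\cB$ in $L^2(|\nu|)$. For each $f\in\cB$, some idempotent with range $L$ commutes with multiplication by $f$. By Fuglede's Theorem it commutes with multiplication by $\bar f$, so $\bar fL\subseteq L$. The Stone--Weierstrass Theorem now gives $\cC(\Sigma)\subseteq L$. Since $\nu$ annihilates $L$, we have $\nu=0$. Thus $\cB=\cC(\Sigma)$, and $\cA$ is isomorphic to an abelian $C^*$-algebra. In particular it is amenable.
\end{proof}

\subsection{}\label{vn}
Without commutativity, Baire's Theorem only gives a bound on some ball whose centre we cannot choose. To deal with this we pass to von Neumann algebras. We use the following known results.
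\begin{enumerate}
\item[(N1)] A $C^*$-algebra is nuclear if and only if its bidual is injective~\cite{CE}.
\item[(N2)] Injectivity passes to commutants, to anti-isomorphic algebras and to direct products. Algebras of type I are injective. See~\cite[Chapter~XV]{Tak}.
\item[(N3)] If there is a bounded $\cN$-bimodule projection of $\cB(K)$ onto a von Neumann algebra $\cN\subseteq\cB(K)$, then $\cN$ is injective~\cite{BP}.
\item[(N4)] An injective von Neumann algebra with separable predual is generated by an increasing sequence of finite-dimensional ${}^*$-subalgebras; see~\cite{Con76} and~\cite[Chapter~XVI]{Tak}.
\end{enumerate}

Let $\cN\subseteq\cB(K)$ be a von Neumann algebra and let $F\subseteq\cN$. A \textbf{$C$-average for $F$} (relative to $\cN$) is a unital $\cN'$-bimodule map $E:\cB(K)\to\cB(K)$ of norm at most $C$ whose range commutes with $F$. We need two observations.

First, the set of $k$-tuples in $\cN$ which have a $C$-average is closed in the strong${}^*$ topology. Indeed, suppose that $a_i\to a$ in this topology and that $E_i$ is a $C$-average for $a_i$. Then $[a,E_i(T)]=[a-a_i,E_i(T)]\to0$ in the weak operator topology, so a cluster point of $(E_i)$ is a $C$-average for $a$. The same argument applies to tuples.

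Second, averages can be compressed. Let $p\in\cN$ be a projection, and suppose that $v\in\cN p$ and $w\in p\cN$ satisfy $wv=p$. Choose partial isometries $c_i\in\cN p$ whose range projections are orthogonal and add up to the central support of $p$. For a $C$-average $E$, put
\begin{equation}\label{compress}
E_{w,v}(T)=w\,E\Big(\sum_ic_iTc_i^*\Big)v\qquad(T\in\cB(pK)).
\end{equation}
The operator to which $E$ is applied has norm at most $\norm T$. The map $E_{w,v}$ is a unital bimodule map over $(p\cN p)'=\cN'p$, and its norm is at most $C\norm v\norm w$.

\begin{lemma}\label{corner}
Let $\cM$ be a non-zero von Neumann algebra. Suppose that every $a\in\cM$ with $\norm{a-a_0}\le2r$ has a $C$-average, where $a_0\in\cM$ and $r>0$. Then there are a non-zero projection $q\in\cM$ and a constant $C'$ such that every element of $q\cM q$ has a $C'$-average relative to $q\cM q$.
\end{lemma}

\begin{proof}
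Let $R(\zeta)=(\zeta-a_0)^{-1}$. Choose $\zeta_0$ in the unbounded component of the resolvent set with $\norm{R(\zeta_0)}>2/r$. Write $R(\zeta_0)=u|R(\zeta_0)|$, and let $p\ne0$ be the spectral projection of $|R(\zeta_0)|$ for $[2/r,\infty)$. The analytic function $G(\zeta)=pu^*R(\zeta)p$ satisfies $G(\zeta_0)\ge(2/r)p$ and vanishes at infinity. So there is $\zeta$ near $\zeta_0$ such that $G'(\zeta)\ne0$ and $G(\zeta)$ has an inverse in $p\cM p$ of norm at most $r$. Put
\[
a_1=a_0+G(\zeta)^{-1}u^*,\qquad v_0=R(\zeta)p,\qquad w_0=pu^*R(\zeta).
\]
Then $\norm{a_1-a_0}\le r$, and direct calculation gives
\[
a_1v_0=\zeta v_0,\qquad w_0a_1=\zeta w_0,\qquad w_0v_0=-G'(\zeta)\ne0.
\]
The polar decomposition of $w_0v_0$ yields a non-zero projection $q$ and $c\in q\cM$ with $cw_0v_0q=q$. Put $v=v_0q$ and $w=cw_0$.

Given $b\in q\cM q$, choose $t>0$ so small that $a=a_1+tvbw$ lies within $2r$ of $a_0$. We have $av=v(\zeta+tb)$ and $wa=(\zeta+tb)w$. Hence $wXv$ commutes with $b$ whenever $X$ commutes with $a$. If $E$ is a $C$-average for $a$, then $E_{w,v}$ is a $C\norm v\norm w$-average for $b$.
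\end{proof}

The next lemma encodes several self-adjoint operators in one weighted shift.

\begin{lemma}\label{shift}
Suppose that every element of a von Neumann algebra $\cN$ has a $C$-average. Let $Z_0,\dots,Z_{2k}\in\cN$ be partial isometries with a common initial projection $p$ and orthogonal ranges. Then any self-adjoint $h_1,\dots,h_k\in p\cN p$ have a common $C$-average relative to $p\cN p$.
\end{lemma}

\begin{proof}
Fix $t>0$. In $p\cN p$, put $A_0=p$, $A_{2i-1}=e^{th_i}$ and $A_{2i}=e^{-th_i}$. Define
\[
a=\sum_{j=0}^{2k-1}Z_{j+1}A_{j+1}A_j^{-1}Z_j^*.
\]
Suppose that $X$ commutes with $a$, and put $X_j=Z_j^*XZ_j$. Then $X_{j+1}A_{j+1}A_j^{-1}=A_{j+1}A_j^{-1}X_j$, and hence $X_j=A_jX_0A_j^{-1}$ for all $j$.

The entire function $\zeta\mapsto e^{\zeta h_i}X_0e^{-\zeta h_i}$ is bounded on the strip $|\operatorname{Re}\zeta|\le t$, and has norm at most $\norm X$ on its boundary. The three lines theorem and Cauchy's estimate give $\norm{[h_i,X_0]}\le\norm X/t$.

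Let $E$ be a $C$-average for $a$, and let $E^t=E_{Z_0^*,Z_0}$ be as in~\eqref{compress}. We have shown that $\norm{[h_i,E^t(T)]}\le C\norm T/t$. A cluster point of $E^t$ as $t\to\infty$ is the required average.
\end{proof}

\begin{lemma}\label{finite}
Let $\cP\subseteq\cB(K)$ be of type $\mathrm{II}_1$, with a faithful tracial vector state. If every pair of self-adjoint elements of $\cP$ has a $C$-average, then so does every finite set of self-adjoint elements.
\end{lemma}

\begin{proof}
Suppose that the conclusion holds for sets with $k\ge2$ elements, and let $h_1,\dots,h_k,h\in\cP$ be self-adjoint. Let $\cQ$ be the unital von Neumann algebra generated by $h_1,\dots,h_k$.

\medskip\noindent
\emph{Claim 1}. The algebra $\cQ$ is injective.

Using the trace vector, identify $L^2(\cQ)\subseteq L^2(\cP)$ with subspaces of $K$. Let $e$ be the projection onto $L^2(\cQ)$. For $y\in\cQ$, let $\rho(y)\in\cP'$ be right multiplication by $y$ on $L^2(\cP)$, extended by zero. Then $e$ commutes with both $\cQ$ and $\rho(\cQ)$.

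Let $E$ be a $C$-average for $h_1,\dots,h_k$. For $T\in\cB(L^2(\cP))$, extended by zero, the operator $eE(T)e$ commutes with the left action of $\cQ$ on $L^2(\cQ)$. It therefore equals $\rho(y)e$ for a unique $y\in\cQ$. The map $T\mapsto\rho(y)$ is a bounded $\rho(\cQ)$-bimodule projection of $\cB(L^2(\cP))$ onto $\rho(\cQ)$. \emph{Claim~1} follows from (N3) and (N2).

\medskip
By (N4), we can approximate $h_1,\dots,h_k$ in the strong${}^*$ topology by elements of a finite-dimensional unital ${}^*$-subalgebra $\cF$. Fix $d\ge2$. Since $\cP$ is of type $\mathrm{II}_1$, we can enlarge $\cF$ inside $\cP$ so that all its matrix summands have size at least $d$.

\medskip\noindent
\emph{Claim 2}. There is a self-adjoint $h'\in\cP$ with $\norm{h'}\le3\norm h$ and $\norm{h-h'}_2^2\le2\norm h_2^2/d$, such that $\cF$ and $h'$ lie in a von Neumann algebra generated by two self-adjoint elements of $\cP$.

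Let $(e^s_{ij})$ be matrix units for the summands of $\cF$, and put
\[
h''=\sum_s\sum_{|i-j|=1}e^s_{ii}\,h\,e^s_{jj}.
\]
Then $\norm{h''}\le2\norm h$. If the indices in each summand are ordered at random, any two of them are adjacent with probability at most $2/d$. The blocks of $h$ are orthogonal in $L^2(\cP)$, so for some ordering $\norm{h''}_2^2\le2\norm h_2^2/d$. Use that ordering and put $h'=h-h''$.

Let $x$ be a linear combination of the $e^s_{ii}$ with distinct real coefficients, and let $y=h'+\sum_s\sum_{|i-j|=1}e^s_{ij}$. Since $e^s_{ii}\,y\,e^s_{jj}=e^s_{ij}$ for $|i-j|=1$, the algebra generated by $x$ and $y$ contains $\cF$ and $h'$. This proves \emph{Claim~2}.

\medskip
A $C$-average for $\{x,y\}$ is a $C$-average for $\cF\cup\{h'\}$. Thus $(h_1,\dots,h_k,h)$ is a strong${}^*$ limit of tuples which have $C$-averages, and so it has one itself.
\end{proof}

\begin{theorem}\label{Cstar}
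For a $C^*$-algebra $\cA$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cA$ is nuclear;
\item[(b)] $\cA$ is pointwise amenable;
\item[(c)] $\cA$ is pointwise amenable at each point of a non-meagre subset of $\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{CH} shows that (a) implies (b), and (b) implies (c) by Baire's Theorem. Suppose that (c) holds and that $\cA$ is not nuclear.

By (N1) and (N2), $\cA^{**}$ has a non-zero central summand $\cM$ with no non-zero injective summand. We let $\cM$ act on its part of the universal representation, so that all its normal states are vector states. No non-zero corner $p\cM p$ is injective. Otherwise $\cM'p\cong\cM'z$ would be injective, where $z$ is the central support of $p$, and then so would $\cM z$.

By Proposition~\ref{basic}(b), one of the closed sets $\{a\in\cA:d_{\cA^\sharp}(a)\le C-1\}$ contains a ball. By~\ref{average}, the images in $\cM$ of the elements of this ball have $C$-averages. Kaplansky's Density Theorem and the first observation in~\ref{vn} show that the same holds throughout a ball of $\cM$. Lemma~\ref{corner} then gives a non-zero corner $\cN$ of $\cM$ in which every element has a $C'$-average.

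Choose a non-zero central projection $z$ of $\cN$ such that $\cN z$ is either properly infinite, or finite with a faithful normal tracial state.
\begin{itemize}
\item In the first case, $\cP=\cN z$ contains arbitrarily many isometries with orthogonal ranges. By Lemma~\ref{shift}, every finite set of self-adjoint elements of $\cP$ has a $C'$-average.
\item In the second case, $\cN z$ is of type $\mathrm{II}_1$, since it has no injective summand. Split $z$ into five equivalent projections, let $p$ be one of them, and put $\cP=p\cN p$. By Lemma~\ref{shift}, every pair of self-adjoint elements of $\cP$ has a $C'$-average. By Lemma~\ref{finite}, so does every finite set of them.
\end{itemize}
In either case, a cluster point of these averages along the directed set of finite sets is a bounded $\cP'$-bimodule projection onto $\cP'$. By (N3) and (N2), $\cP$ is injective. As $\cP$ is a non-zero corner of $\cM$, this is a contradiction.
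\end{proof}

\section{Consequences of the main results}

\subsection{}
Theorem~\ref{Main} shows that the amenability of an abelian, semisimple Banach algebra cannot be read off from its finitely generated quotients.

\begin{corollary}
Let $\cA$ be the non-amenable algebra of Theorem~\ref{Main}. Every finitely generated quotient of $\cA$ is amenable. The finite-dimensional quotients of $\cA$ have approximate diagonals with a common bound.
\end{corollary}

\begin{proof}
If a quotient $\cB$ is generated by $k$ elements, then $d_\cB(F)\le800^{2k}$ for every finite $F\subseteq\cB$, by~\ref{defd}(i) and~(iii). A finite-dimensional, abelian, amenable algebra is isomorphic to some $\mathbb C^m$, and so has a single generator.
\end{proof}

On the other hand, the failure of amenability is invisible in every Hilbert space representation.

\begin{corollary}
Let $\cA$ be an abelian, pointwise amenable Banach algebra, and let $\theta:\cA\to\cB(H)$ be a bounded homomorphism. Then $\overline{\theta(\cA)}$ is similar to a $C^*$-algebra.
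\end{corollary}

\begin{proof}
Put $\cB=\overline{\theta(\cA)}$. By Proposition~\ref{basic}(c), $d_{\cB^\sharp}$ is bounded on $\theta(\cA)$, and hence on $\cB$. So $\cB$ is pointwise amenable, and Theorem~\ref{Abelian} applies.
\end{proof}

Finally, a failure of nuclearity is always witnessed by a single, generic element.

\begin{corollary}
In a non-nuclear $C^*$-algebra, the elements which belong to some amenable closed subalgebra form a meagre set. In particular, if each element of a $C^*$-algebra $\cA$ lies in a nuclear $C^*$-subalgebra, then $\cA$ is nuclear.
\end{corollary}

\begin{proof}
An algebra is pointwise amenable at each element of an amenable closed subalgebra, as one sees by restricting derivations. Apply Theorems~\ref{CH} and~\ref{Cstar}.
\end{proof}

\begin{remark}
Theorems~\ref{Abelian} and~\ref{Cstar} do not cover operator algebras which are neither abelian nor self-adjoint. We do not know whether pointwise amenability implies amenability for these.
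\end{remark}

\end{document}
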